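\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{exa}{Example}[section]

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\CP{\mathbb{CP}}

\begin{document}

\title{Isolation without Napoleon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari used Napoleon's theorem to find a hyperbolic $3$--manifold with two
triples of cusps in {\em Brunnian isolation}. We show that the isolation is
forced by a symmetry of order $3$, so that no gluing equations need to be
solved. The failure of isolation after two surgeries, originally checked by
computer, follows from one three--term identity, and occurs for all
sufficiently long surgeries.
\end{abstract}

\maketitle

\section{Isolated cusps}
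\subsection{Definition}

A cross--section of a cusp of an orientable, finite volume hyperbolic
$3$--manifold is a Euclidean torus, whose similarity class is the {\em shape}
of the cusp. Put $\omega=e^{2\pi\sqrt{-1}/3}$. The shape of $\C/\Z[\omega]$ is
called {\em hexagonal}. Neumann and Reid \cite{NR} call one cusp
{\em geometrically isolated} from another if hyperbolic Dehn surgery on the
second never changes the shape of the first. Calegari \cite{C01} introduced
the following variant.

\begin{defn}
Three cusps are in {\em Brunnian isolation} if each is geometrically isolated
from each of the others, but surgery on two of them together can change the
shape of the third.
\end{defn}

The main result of \cite{C01} concerns {\em Napoleon's manifold} $M$. It is
glued from $18$ regular ideal tetrahedra, as recalled in \S\ref{model}, and has
six hexagonal cusps $c_0,c_1,c_2$ and $d_0,d_1,d_2$. We prove the result in the
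following form. A statement holds for {\em long} surgeries if it holds once
finitely many surgery coefficients are excluded on each cusp.

\begin{thm}\label{main}
Each of the two triples of cusps of $M$ is in Brunnian isolation. More
precisely:
\begin{enumerate}
\item after any hyperbolic surgery on one of the $c_k$, the other two are
hexagonal;
\item after any long surgery on one of the $c_k$, none of the $d_i$ is
hexagonal;
\item after any long surgeries on two of the $c_k$, the third is not
hexagonal.
\end{enumerate}
The same is true with $c$ and $d$ interchanged.
\end{thm}

In \cite{C01}, part (1) comes from a family of solutions of the gluing
equations, together with Napoleon's theorem and a plane tiling derived from it.
The change of shape in (2) is stated there, and the one in (3) is checked by
computer. We know of no later proof. Here (1) is read off from a symmetry of
$M$, and (2) and (3) follow from one short calculation by hand. We take only
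the definition of $M$ from \cite{C01}. The outside results used are
Mostow--Prasad rigidity and Thurston's hyperbolic Dehn surgery theorem.

\subsection{Rotations of a cusp}

That a rotation can hold a cusp shape fixed is a known principle. It is used in
\cite{C96} for an example of Neumann and Reid, and is described in
\cite[\S1.4]{C01}. Its relation to hidden symmetries is studied in
\cite{CDM,CDH}. We need this case.

\begin{lem}\label{rot}
Suppose an isometry $\sigma$ of a finite volume hyperbolic $3$--manifold acts
on a cusp $c$ as a translation and on a cusp $c'$ as a rotation of order $3$.
Then $c'$ is hexagonal after every hyperbolic surgery on $c$.
\end{lem}

\begin{proof}
Base the fundamental group at a fixed point of $\sigma$ in $c'$. A translation
preserves every homotopy class of curves on $c$, so $\sigma$ induces an
automorphism of the fundamental group of the filled manifold or orbifold. This
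automorphism acts with order $3$ on $\pi_1(c')$. By Mostow--Prasad rigidity
\cite{Pr}, every automorphism of a lattice in $PSL(2,\C)$ is conjugation by an
isometry of $\mathbb H^3$. Hence the translation lattice of $c'$ is preserved
by a linear similarity of order $3$, and is hexagonal.
\end{proof}

Napoleon's manifold was offered in \cite{C01} as an example of a different
mechanism. Our observation is that Lemma~\ref{rot} applies to it.

\section{Napoleon's manifold}
\subsection{A triangulation indexed by lines}\label{model}

From now on all indices lie in $\Z/3\Z$. Tile $\C$ by unit equilateral
triangles with vertices in $E=\Z[\omega]$. Over each triangle place the ideal
tetrahedron with fourth vertex $\infty$, and divide by $3E$. The resulting $18$
triangles form three hexagons, centered at the points $k(\omega-1)$. In each
hexagon glue the bottom faces of opposite tetrahedra, fixing the center and
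matching the outer edges by translation. This is the manifold $M$ of
\cite[\S2.2]{C01}. The point $\infty$ gives the cusp $d_0$, and the center
$k(\omega-1)$ gives $c_k$. The corners of the hexagons are the points
$\omega^m$, which give $d_2$, and $-\omega^n$, which give $d_1$.

If $l+m+n=0$ then $\omega^l+\omega^m+\omega^n\in 3E$, so the hexagon side
leaving $\omega^m$ in the direction $\omega^l$ ends at $-\omega^n$. Label the
vertical triangle over this side by the function $P$ with values $l,m,n$ at
$0,1,2$. The nine labels are exactly the affine functions on $\Z/3\Z$. The
hexagon at $0$ has the sides with $m\ne n$, that is, those of nonzero slope.
Translation by $\omega-1$ changes $(l,m,n)$ to $(l,m+1,n-1)$, and so adds $1$
to the slope. Thus the $k$th hexagon has the sides of slope different from $k$.
The gluing of opposite faces identifies the bottom edges with the same $l$.

We have arrived at the following description of $M$.

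\begin{quote}
Let $K$ be the $2$--complex with three vertices $d_i$, nine edges $(i,n)$
running from $d_{i+1}$ to $d_{i+2}$, and one triangle with edges $(i,P(i))$ for
each affine function $P$ on $\Z/3\Z$. The six triangles of slope different from
$k$ form a torus $K_k$. To obtain $M$, cone off each $K_k$ to a point $c_k$,
and delete the six vertices.
\end{quote}

\subsection{Symmetries}

The symmetry group of $M$ is described in \cite{C01}. We construct the three
elements that we need. The first two permute the regular tetrahedra, and so are
isometries.

The {\em shift} $\sigma$ replaces $P(i)$ by $P(i-1)$. It sends $d_i$ to
$d_{i+1}$ and $(i,n)$ to $(i+1,n)$. It preserves slopes, so it fixes each
$c_k$.

The {\em shear} $\tau$ replaces $P(i)$ by $P(i)+i$. It fixes each $d_i$ and
sends $c_k$ to $c_{k+1}$.

The {\em duality} exchanges the two triples. The triangle $P(i)=n+ki$ lies in
two tetrahedra, with apexes $c_{k\pm1}$. Recut their union into three
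tetrahedra around an edge joining the apexes, one for each edge $(i,m)$ of $P$.
Then $M$ consists of $27$ tetrahedra $(k,n;i,m)$, where $m=n+ki$, with vertices
$c_{k\pm1},d_{i\pm1}$. Two of them are glued precisely when they have the same
$(k,n)$ or the same $(i,m)$, and the gluing matches the three vertices with the
same names. This description is unchanged by
$$(k,n;i,m)\mapsto(i,-m;k,-n),\qquad c_j\leftrightarrow d_j,$$
which therefore defines a homeomorphism of $M$. (This is the classical
self--duality of the Pappus configuration \cite{Co}; compare \cite{MW}.) So it
is enough to prove the theorem for surgeries on the $c_k$.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The cross--section of $c_k$ is a copy of $K_k$. The shift $\sigma$ has order
$3$, and the only cells of $K$ that it preserves are the triangles of slope
$0$, which it rotates. These lie in $K_1$ and $K_2$ but not in $K_0$. Hence
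$\sigma$ rotates $c_1$ and $c_2$, and acts on $c_0$ without fixed points, that
is, as a translation. Lemma~\ref{rot} gives the result for surgery on $c_0$,
and $\tau$ gives the other two cases.
\end{proof}

\subsection{Sides of cusp triangles}

For the other two parts we deform the $18$ tetrahedra, keeping a possibly
incomplete hyperbolic structure on $M$. A cusp is {\em complete} if the
holonomy of its cross--section consists of translations. Thurston's theorem
(\cite[Chapters 4 and 5]{T}, \cite{NZ}) says that, given any neighborhood of
the regular shapes, the result of long surgeries on any set of cusps is the
completion of such a structure with shapes in that neighborhood. The complete
cusps of this structure are exactly the unfilled ones.

Orient $M$, and identify the cross--section of each complete cusp with a
quotient of $\C$; there is a free choice of complex scale. A face of the
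triangulation meets this cross--section in a segment. Once directed, the
segment is a nonzero complex number, which we call the {\em side} of the face
at that cusp. The next lemma is a well--known complex form of Penner's formula
for horocyclic lengths (\cite{Pe}; see also \cite{Z}).

\begin{lem}\label{sides}
There are nonzero numbers $\kappa(e)$, one for each edge joining complete
cusps, with the following property. If a face with edges $e,e',e''$ has all its
vertices at complete cusps, then its side $s$ at the vertex opposite $e$
satisfies $s^2=-\kappa(e')\kappa(e'')/\kappa(e)$.
\end{lem}

\begin{proof}
Take a face containing $e$, direct its sides at the two ends of $e$ away from
$e$, and let $\kappa(e)$ be their product. If $e$ runs from $0$ to $\infty$ and
the third vertex is $z$, the two sides are fixed multiples of $z$ and $1/z$. So
$\kappa(e)$ does not depend on the face. If the three sides $s,s',s''$ of a
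face are directed cyclically, then $\kappa(e)=-s's''$, $\kappa(e')=-ss''$ and
$\kappa(e'')=-ss'$.
\end{proof}

\subsection{Deformations with a hexagonal cusp}

\begin{lem}\label{key}
Consider a structure on $M$ sufficiently close to the complete one, in which
$c_0,d_0,d_1,d_2$ are complete and $c_0$ is hexagonal. Then at least one of
$c_1,c_2$ is complete. If $d_0$ is also hexagonal, then both are complete.
\end{lem}

\begin{proof}
The hexagonal points of Teichm\"uller space are discrete. So under a small
deformation a cusp stays hexagonal only if the ratio of a basis of its periods
is unchanged.

\smallskip
{\em The sides at $c_0$.} Let $L_i(n)$ be the side at $c_0$ that corresponds to
the directed edge $(i,n)$ of $K_0$. The triangles of $K_0$ are labelled by the
six permutations $P$ of $\Z/3\Z$, and each gives $\sum_iL_i(P(i))=0$. Comparing
permutations that differ by a transposition shows that $L_i(n)-L_i(m)$ does not
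depend on $i$. Hence $L_i(n)=x_i+e_n$ with $\sum x_i=\sum e_n=0$, and the
differences of the $e_n$ generate the periods of $c_0$.

In the complete structure the $x_i$ vanish and the $e_n$ form an equilateral
triangle. Since $c_0$ stays hexagonal, this triangle stays equilateral. After
scaling, and reversing the orientation of $M$ if necessary, we have
\begin{equation}\label{L}
L_i(n)=x_i+\omega^n,\qquad x_0+x_1+x_2=0,
\end{equation}
with the $x_i$ small. When a triangle $P$ is understood, we write $L_i$ for
$L_i(P(i))$.

\smallskip
{\em The sides at $d_i$.} For any of the nine triangles $P$, let $h_i(P)$ be
its side at $d_i$, directed from the edge $d_id_{i+1}$ to the edge
$d_id_{i+2}$. We claim that, after scaling the cusps $d_i$,
\begin{equation}\label{h}
h_i(P)=\frac{L_i}{L_{i+1}L_{i+2}}.
\end{equation}
Only one edge joins $c_0$ to each $d_j$. So Lemma~\ref{sides}, applied to the
faces at $c_0$, shows that $\kappa(i,n)L_i(n)^2$ does not depend on $n$.
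Applied to $P$, it then shows that the square of
$R(P)=h_i(P)L_{i+1}L_{i+2}/L_i$ does not depend on $P$. Thus $R(P)/R(Q)=\pm1$
for any two triangles. In the complete structure the triangles of $K$ meet at
angles $2\pi/3$, and the $h_i(P)$ differ from one another by cube roots of
unity, as do the $L_j(n)$. The sign is therefore $+$ there, and by continuity
it is $+$ nearby. This proves \eqref{h}.

\smallskip
{\em The periods of $d_0$.} The sides $h_0(P)$ form the boundaries of the three
hexagons of \S\ref{model}. Write
$$h_0(P)=\frac{L_0+L_1+L_2}{L_1L_2}-\frac1{L_1}-\frac1{L_2}.$$
Each of the last two terms depends on just one endpoint of the side. A closed
path traverses sides alternately forwards and backwards, so along it these
terms cancel. The first term is zero on the boundary of the $0$th hexagon. On
the three remaining sides, where $P$ is a constant $n$, it equals
$$g_n=\frac{3\omega^n}{(x_1+\omega^n)(x_2+\omega^n)}.$$
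The $0$th hexagon passes through all six corners, so the $g_n$ generate the
periods of $d_0$. Going around either of the other hexagons gives
$g_0+g_1+g_2=0$. On the other hand, substituting
$1/(x+\omega^n)=(x^2-x\omega^n+\omega^{2n})/(1+x^3)$ gives
$$g_0+g_1+g_2=\frac{9(x_1^2+x_1x_2+x_2^2)}{(1+x_1^3)(1+x_2^3)}.$$
Therefore $x_2=\omega^{\epsilon}x_1$ with $\epsilon=\pm1$, and by \eqref{L},
$$x_i=\omega^{\epsilon i}x_0 .$$
Now $\prod_i(x_i+\omega^n)=1+x_0^3$ for each $n$, so
$g_1/g_0=\omega(x_0+\omega)/(x_0+1)$. This is an injective function of $x_0$.
Hence $d_0$ is hexagonal only if $x_0=0$.

\smallskip
{\em The cusps $c_1$ and $c_2$.} It remains to show that $c_k$ is complete if
$k\neq\epsilon$ or $x_0=0$. In either case, each triangle $P(i)=n+si$ with
$s\ne k$ satisfies
$$\sum_i\omega^{-ki}L_i
=x_0\sum_i\omega^{(\epsilon-k)i}+\omega^n\sum_i\omega^{(s-k)i}=0.$$
So we can lay out the vertices of the universal cover of $K_k$ in $\C$, with
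edge vectors $\omega^{-ki}L_i(n)$ and with the deck group acting by
translations. Seen from its vertex $v_i$, in the coordinate $1/(z-v_i)$, a
triangle $P$ of this layout has side
$$\frac1{v_{i+2}-v_i}-\frac1{v_{i+1}-v_i}
=\frac{v_{i+2}-v_{i+1}}{(v_i-v_{i+2})(v_{i+1}-v_i)}.$$
By \eqref{h}, this is $h_i(P)$ times a factor independent of $P$. The
cross--ratio of two adjacent triangles is the ratio of their sides at an end of
the common edge. So these cross--ratios are the same in our layout as in the
developed image of $K_k$ in $\CP^1$. Passing from triangle to triangle, we see
that the two configurations differ by a single M\"obius map. The holonomy of
$c_k$ is thus conjugate to a group of translations, and $c_k$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2) and (3)]
After long surgeries on $c_1$ and $c_2$, neither of them is complete, so $c_0$
is not hexagonal by Lemma~\ref{key}. After a long surgery on $c_1$ alone, $c_0$
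is hexagonal by part (1) and $c_1$ is not complete, so $d_0$ is not hexagonal
by the same lemma. The symmetries $\sigma$ and $\tau$ give all the other cases.
\end{proof}

\begin{exa}
We also recover the quotient orbifold of \cite{C01}. The half--turn
$z\mapsto-z$ replaces $P(i)$ by $P(-i)$. In the quotient of $M$ by this
involution, $c_0$ becomes a pillow cusp $c_p$, and $c_1,c_2$ become one torus
cusp $c_r$. By (1), $c_r$ is isolated from $c_p$, and by (3), $c_p$ is not
isolated from $c_r$. The shape of $c_0$ is a holomorphic function of the
generalized surgeries on $c_1$ and $c_2$ \cite{NZ}. By (1) and the identity
theorem it is constant on both axes, so its derivative vanishes at the complete
structure. Thus $c_p$ is isolated from $c_r$ to first order. The same argument
applies to the $d_i$.
\end{exa}

\begin{rmk}
The tiling used in \cite{C01} appears here as a consequence. When
$x_i=\omega^{\epsilon i}x_0$, formula \eqref{L} shows that the three triangles
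of slope $\epsilon$ at $c_0$ are equilateral and the other three are congruent.

We did not need Napoleon's theorem itself. For completeness, here is its
familiar proof by complex numbers. Order the vertices $v_i$ of a triangle so
that the equilateral triangles on its sides have centers
$m_i=(v_{i+1}-\omega v_{i+2})/(1-\omega)$. Then $\sum\omega^im_i=0$, so the
$m_i$ form an equilateral triangle.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{C96} D. Calegari, {\em A note on strong geometric isolation in
$3$--orbifolds}, Bull. Austral. Math. Soc. {\bf 53} (1996), 271--280;
arXiv:math/0011126.

\bibitem{C01} D. Calegari, {\em Napoleon in isolation}, Proc. Amer. Math. Soc.
{\bf 129} (2001), 3109--3119; arXiv:math/9909106.

\bibitem{CDH} E. Chesebro, J. DeBlois, N. Hoffman, C. Millichap, P. Mondal and
W. Worden, {\em Dehn surgery and hyperbolic knot complements without hidden
symmetries}, arXiv:2009.14765.

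\bibitem{CDM} E. Chesebro, J. DeBlois and P. Mondal, {\em Generic hyperbolic
knot complements without hidden symmetries}, arXiv:1910.04712.

\bibitem{Co} H. S. M. Coxeter, {\em Self--dual configurations and regular
graphs}, Bull. Amer. Math. Soc. {\bf 56} (1950), 413--455.

\bibitem{MW} B. Monson and A. I. Weiss, {\em Medial layer graphs of equivelar
$4$--polytopes}, European J. Combin. {\bf 28} (2007), 43--60.

\bibitem{NR} W. Neumann and A. Reid, {\em Rigidity of cusps in deformations of
hyperbolic $3$--orbifolds}, Math. Ann. {\bf 295} (1993), 223--237.

\bibitem{NZ} W. Neumann and D. Zagier, {\em Volumes of hyperbolic
three--manifolds}, Topology {\bf 24} (1985), 307--332.

\bibitem{Pe} R. Penner, {\em The decorated Teichm\"uller space of punctured
surfaces}, Comm. Math. Phys. {\bf 113} (1987), 299--339.

\bibitem{Pr} G. Prasad, {\em Strong rigidity of $\mathbb Q$--rank $1$
lattices}, Invent. Math. {\bf 21} (1973), 255--286.

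\bibitem{T} W. Thurston, {\em The geometry and topology of three--manifolds},
lecture notes, Princeton University, 1979.

\bibitem{Z} C. Zickert, {\em The volume and Chern--Simons invariant of a
representation}, Duke Math. J. {\bf 150} (2009), 489--532.

\end{thebibliography}

\end{document}
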